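\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ms}{\mathsf{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Partition function of periodic isoradial dimer models:\\ a proof by convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1cm}
\begin{abstract}
For a periodic isoradial dimer model, the growth rate of the toroidal
partition function is a sum of explicit terms, one for each edge of the
fundamental domain. This was conjectured in \cite{Kenyon} and proved in
\cite{dT}. We give a short proof based on Jensen's formula and on the
convexity of a function of one variable. The only result on dimers that we
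take from the literature is Kasteleyn's sign rule.
\end{abstract}

\section{Introduction}

\noindent We give an elementary proof of de Tili\`ere's theorem \cite{dT},
conjectured by Kenyon \cite{Kenyon}, which expresses the growth rate of the
partition function of a periodic isoradial dimer model in terms of its
rhombus angles. Earlier approaches go through the inverse of the Dirac
operator, or through the theory of Harnack curves. Ours needs neither. We
vary a magnetic field, in both directions, until the model freezes. The
difference between the two sides of the formula is a convex function of the
field, and its behavior at the two frozen ends forces it to vanish. We begin
with the definitions.

\subsection{Dimer model}

\noindent A {\bf dimer configuration}, or {\bf perfect matching}, of a graph
$H$ is a set of edges covering each vertex exactly once. When $H$ is finite
and its edges carry weights $\nu(e)\geq 0$, a matching $M$ has weight
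$\nu(M)=\prod_{e\in M}\nu(e)$, and the {\bf partition function} is
$Z(H,\nu)=\sum_M\nu(M)$. A {\bf gauge transformation} multiplies the weight
of each edge $vv'$ by $g(v)g(v')$, for some positive function $g$ on the
vertices. It does not change the ratios $\nu(M')/\nu(M)$.

\subsection{Toroidal dimer models}

\noindent Let $G$ be a simple bipartite graph, drawn in the plane $\CC$, whose
faces are bounded and tile the plane. Suppose that $G$ and its black and white
coloring are invariant under a two-dimensional lattice $\Lambda$. The
quotients $G_n=G/n\Lambda$ are finite graphs on tori. The {\bf growth rate}
of the partition function is the limit of $n^{-2}\log Z(G_n,\nu)$.

\subsection{Isoradial dimer models}

\noindent The graph $G$ is {\bf isoradial} if each face is inscribed in a
circle of radius $1$ whose center lies in the closed face. These centers serve
as the vertices of the dual graph $G^*$. An edge $e$ and its dual edge are
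then the diagonals of a rhombus of side $1$, possibly flat. Its angle at the
ends of $e$ is written $2\theta_e$, and $\theta_e$ is the {\bf rhombus angle}
of $e$. The {\bf critical weight function} of \cite{Kenyon} is
$\nu(e)=2\sin\theta_e$.

\subsection{Result}

\noindent Let $L(x)=-\int_0^x\log(2\sin t)\,dt$ be Lobachevsky's function, and
recall that $L(0)=L(\pi)=0$.

\begin{thm}[\cite{dT}]\label{thm:main}
Let $G$ be a bipartite, $\Lambda$-periodic, isoradial graph, with critical
weight function $\nu$. Then, with the convention $0\log 0=0$,
\begin{equation*}
\lim_{n\to\infty}\frac{1}{n^2}\log Z(G_n,\nu)=
\sum_{e\in E(G_1)}\left(\frac{\theta_e}{\pi}\log 2\sin\theta_e
+\frac{1}{\pi}L(\theta_e)\right).
\end{equation*}
\end{thm}

\begin{itemize}
\item The existence of the limit is proved along the way. Apart from textbook
complex analysis, we use Kasteleyn's sign rule and an inequality of Mahler.
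Both are stated in Section \ref{sec:torus}, and neither involves isoradiality.
\item The proof also gives the growth rate in a range of magnetic fields, see
(\ref{eq:goal}). Formulas of this kind are known \cite{BCdT,BBS}. Our
contribution is the argument.
\end{itemize}

\subsection{Example: the honeycomb lattice}\label{sec:example}

\noindent The regular honeycomb lattice has three edges per fundamental
domain, each with rhombus angle $\pi/3$ and weight $\sqrt3$. Theorem
\ref{thm:main} gives $\frac12\log 3+\frac3\pi L(\frac\pi3)$, where the second
term, about $0.3231$, is the classical entropy per dimer.

This example shows the pattern of the proof. With weights $1,e^s,e^r$, the
growth rate is the mean of $\log|1+z+\zeta|$ over $|z|=e^s$, $|\zeta|=e^r$.
Fix $s\neq0$. As $z$ runs along a half circle from $-e^s$ to $e^s$, the
modulus of the root $\zeta=-1-z$ increases from $|1-e^s|$ to $1+e^s$. When
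$e^r$ takes either extreme value, one of the three weights is the sum of the
other two, and a single matching accounts for the growth rate. Jensen's
formula gives the growth rate in between.

\section{Proof of Theorem \ref{thm:main}}

\noindent From now on $G$ is as in Theorem \ref{thm:main}, and $e=wb$ denotes
an edge with white end $w$ and black end $b$. The symbol $\sum_e$ is a sum
over the edges of $G_1$ of positive weight, and $\DD$ is the open unit disc.

Let us first place the argument among earlier ones. The proof of \cite{dT}
differentiates $\log Z(G_n,\nu)$ with respect to the rhombus angles. It relies
on the local formula for the inverse Dirac operator \cite{Kenyon,dTquad}, on
the convergence of inverse Kasteleyn matrices along a subsequence
\cite{dTquad}, on a deformation flattening all rhombi \cite{Kenyon}, and on
Theorem 3.5 of \cite{KOS} for the existence of the limit. None of these is
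used here.

The closest work to ours is that of Boutillier, Cimasoni and de Tili\`ere
\cite[Section 4.6]{BCdT}, who compute the free energy of Fock's dimer model by
integrating from a frozen phase. We borrow this idea, and the frozen matchings
$M_u$ below. Their computation belongs to a theory built on explicit inverses
and on the Harnack property of the spectral curve. We also borrow the Dirac
operator and its kernel functions from \cite{Kenyon}. The use of these
functions to parametrize zeros of the characteristic polynomial, and the link
between M\"obius maps and magnetic fields, go back to Kenyon and Okounkov
\cite[Section 5]{KO}. Finally, Jensen's formula is the usual tool for
computing the Mahler measure of a polynomial whose whole zero set is
parametrized, see \cite{Lalin,Vandervelde}. The step that we have not seen
elsewhere is the use of convexity, together with the direct count of Lemma
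\ref{lem:frozen}. Thanks to it, we never have to show that the explicit zeros
are all the zeros.

Section \ref{sec:dirac} introduces the Dirac operator and the explicit zeros.
Section \ref{sec:torus} writes the growth rate as an integral and evaluates it
at the frozen points. Section \ref{sec:proof} contains the convexity argument.

\subsection{Dirac operator}\label{sec:dirac}

\subsubsection{Definition}

\noindent Write the vertices of the rhombus of $e=wb$, in counterclockwise
order, as $w$, $w+x_e$, $b$, $w+y_e$. Let $I_e$ be the arc of the unit circle
going counterclockwise from $x_e$ to $y_e$. It has length $2\theta_e$, and its
midpoint $\omega_e$ is the direction of $e$, from white to black. Since the
rhombi fit together around each vertex,
\begin{equation}\label{eq:arcs}
\text{the arcs $I_e$ of the edges at any given vertex tile the unit circle.}
\end{equation}
Let $X$ be the finite set of all the points $x_e,y_e$. By (\ref{eq:arcs}),
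each $u\in\partial\DD\setminus X$ defines a periodic perfect matching of
positive weight,
\[
M_u=\{e:\ u\in I_e\}.
\]
The {\bf Dirac operator} maps functions on black vertices to functions on
white ones:
\[
(Kf)(w)=\sum_{b:\,e=wb}(y_e-x_e)f(b),\qquad\text{where }\
y_e-x_e=i\,\omega_e\,\nu(e).
\]

Fix a positively oriented basis $\lambda_1,\lambda_2$ of $\Lambda$, and closed
paths $\gamma_1,\gamma_2$ of $G_1^*$ in these homology classes. Let $k_e$ be
the algebraic number of times $\gamma_1$ crosses $e$ with the black end on its
left, and $j_e$ the algebraic number of times $\gamma_2$ crosses $e$ with the
black end on its right. The alternating sum of $j_e\lambda_1+k_e\lambda_2$
along a closed path of $G_1$ is the homology class of that path. We may
therefore choose a representative in $G$ of each vertex of $G_1$, so that each
edge $e=wb$ of $G_1$ lifts to an edge from $w$ to
$b+j_e\lambda_1+k_e\lambda_2$.

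On functions that are multiplied by $z$ and $\zeta$ under translation by
$\lambda_1$ and $\lambda_2$, the operator $K$ acts as a square matrix, to
whose $(w,b)$ entry each edge $e=wb$ contributes
$(y_e-x_e)z^{j_e}\zeta^{k_e}$. Its determinant $P(z,\zeta)$ is the
{\bf characteristic polynomial}. The weights in the {\bf magnetic field}
$(s,r)\in\RR^2$ are
\[
\nu_{s,r}(e)=\nu(e)\exp(j_es+k_er).
\]

\subsubsection{Kernel of the Dirac operator}

\noindent Orient the sides of the rhombi from white vertices to dual vertices,
and from dual vertices to black ones. Attach a rational function $\psi_v(u)$
to each vertex $v$ of $G$ or $G^*$, by setting $\psi_v=1$ at one vertex, and
$\psi_{v+x}=\psi_v/(u-x)$ for each oriented side from $v$ to $v+x$. This rule
is consistent around each rhombus. For $u\notin X$, (\ref{eq:arcs}) gives
\[
(K\psi)(w)=\psi_w\sum_{e\ni w}\left(\frac1{u-y_e}-\frac1{u-x_e}\right)=0.
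\]
By periodicity, $\psi_{v+\lambda_1}=z(u)\psi_v$ and
$\psi_{v+\lambda_2}=\zeta(u)\psi_v$, where $z(u),\zeta(u)$ do not depend on
$v$. Each is a ratio of two products of factors $u-x$, $x\in X$, with equally
many factors above and below, because translations preserve colors. Hence
$|z(0)|=|\zeta(0)|=1$. Moreover, the identity
$1/\bar u-x=-(x/\bar u)\,\overline{(u-x)}$ gives
$z(1/\bar u)=c_1\overline{z(u)}$ and $\zeta(1/\bar u)=c_2\overline{\zeta(u)}$,
with constants $c_1,c_2$ of modulus $1$. We obtain two families of zeros of
$P$:
\begin{equation}\label{eq:zeros}
P\big(z(u),\zeta(u)\big)=0,\qquad
P\big(c_1\overline{z(u)},c_2\overline{\zeta(u)}\big)=0,\qquad u\in\DD.
\end{equation}
Following $\psi$ along $\gamma_1$ yields
\begin{equation}\label{eq:z}
z(u)=\prod_e\left(\frac{u-y_e}{u-x_e}\right)^{k_e}.
\end{equation}
This function is not constant. Indeed, the logarithmic derivative of $1/(u-x)$
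at $0$ is $\bar x$, so that $z'(0)/z(0)=\bar\lambda_1$.

For $u\notin X$, put $s(u)=\log|z(u)|$, $r(u)=\log|\zeta(u)|$ and
$\nu_u=\nu_{s(u),r(u)}$. Then $\nu_0=\nu$, and $\nu_u$ is gauge equivalent to
\begin{equation}\label{eq:mu}
\mu_u(e):=\nu_u(e)\left|\frac{\psi_b(u)}{\psi_w(u)}\right|
=\frac{\nu(e)}{|u-x_e|\,|u-y_e|}
=\left|\frac1{u-y_e}-\frac1{u-x_e}\right|,
\end{equation}
where $w,b$ are the representatives of the ends of $e$.

\subsection{Partition function of the torus}\label{sec:torus}

\noindent Here are the two results that we quote. Two matchings of a toroidal
graph are {\bf homologous} if their difference, with edges oriented from white
to black, is zero in the homology of the torus.

\begin{thm}[\cite{Kasteleyn,Tesler}, see also {\cite[Section 3.1]{KOS}}]
\label{thm:sign}
Consider a bipartite graph on the torus, whose faces are discs, and which has
a perfect matching. Its edges can be given signs $\epsilon_e$, with product
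$(-1)^{p-1}$ around each face of degree $2p$, so that homologous matchings
have the same sign in the expansion of the determinant of the signed
white-to-black adjacency matrix.
\end{thm}

\noindent For a Laurent polynomial $Q\neq0$ in two variables, let $\|Q\|$ be
the sum of the moduli of its coefficients, and let $\ms(Q)$ be the mean of
$\log|Q|$ over the unit torus.

\begin{thm}[\cite{Mahler}]\label{thm:mahler}
If the exponents of each variable in $Q$ lie in an interval of length $d$,
then $\ms(Q)\leq\log\|Q\|\leq\ms(Q)+2d\log2$.
\end{thm}

\noindent Let $F(s,r)$ be the mean of $\log|P(z,\zeta)|$ over $|z|=e^s$,
$|\zeta|=e^r$. The next lemma is the integral formula of \cite{KOS}. Mahler's
inequality yields it without any information on the zeros of $P$.

\begin{lem}\label{lem:limit}
The polynomial $P$ is not zero, and
$\log Z(G_n,\nu_{s,r})=n^2F(s,r)+O(n)$. Consequently $F$ is continuous, and
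$F(s,r)\geq\log\nu_{s,r}(M)$ for every matching $M$ of $G_1$.
\end{lem}

\begin{proof}
Let $Q_n$ be the characteristic polynomial of $G_n$, with $\nu_{s,r}$ in place
of $\nu$. As representatives we take those of $G_1$, translated by
$a\lambda_1+a'\lambda_2$ with $0\leq a,a'<n$. The exponents of the edges of
$G_n$ are then bounded, and only $O(n)$ edges have a nonzero exponent. Call
these the {\bf seam edges}. All exponents in $Q_n$ are thus $O(n)$.

Around a face of degree $2p$, the alternating product of the $\omega_e$ is
$e^{\pm iA}$, where $A$ is the sum of the angles of the face at its white
corners. This is the sum of the $\theta_e$ around the face, that is, half the
sum of all its angles, so $A=(p-1)\pi$. Hence $\omega_e/\epsilon_e$ has
alternating product $1$ around every face, and so along every cycle that is
zero in homology. Matchings contributing to the same monomial of $Q_n$ are
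homologous, so by Theorem \ref{thm:sign} their terms have the same argument.
Therefore $\|Q_n\|=Z(G_n,\nu_{s,r})$, which is positive because of the
matchings $M_u$.

Now $Q_1(z,\zeta)=P(e^sz,e^r\zeta)$, and diagonalizing the translations by
$\Lambda$ gives
\[
|Q_n(z^n,\zeta^n)|=\prod_{\alpha^n=\beta^n=1}|Q_1(\alpha z,\beta\zeta)|,
\qquad |z|=|\zeta|=1.
\]
So $\ms(Q_n)=n^2F(s,r)$, and Theorem \ref{thm:mahler} proves the estimate. The
function $F$ is a finite limit of convex functions on $\RR^2$, hence
continuous. The last claim follows by repeating $M$ periodically.
\end{proof}

\noindent When $u$ is on the unit circle, this lower bound is attained.

\begin{lem}\label{lem:frozen}
For $u\in\partial\DD\setminus X$, we have $F(s(u),r(u))=\log\nu_u(M_u)$, where
$M_u$ is seen as a matching of $G_1$.
\end{lem}

\begin{proof}
Call a simple cycle {\bf alternating} if every second edge of it is in $M_u$.
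We first show that $G$ has no alternating cycle. Let $\phi_e$ be the argument
of $\omega_e/u$, taken in $(-\pi,\pi)$ if $e\in M_u$, and in $(0,2\pi)$
otherwise. If $e\in M_u$ and $e'\notin M_u$ share a vertex, then by
(\ref{eq:arcs}) the counterclockwise angle from $e$ to $e'$ is
$\phi_{e'}-\phi_e$. Run through an alternating cycle of length $2p$ so that
its edges in $M_u$ go from white to black. The angle on the left is
$\phi_{e'}-\phi_e$ at a white vertex, and $2\pi-(\phi_{e'}-\phi_e)$ at a black
one. Each edge has one end of each color, so these angles add up to $2p\pi$.
This is impossible, since for a simple polygon they add up to
$(2p\pm2)\pi$.\footnote{One may also allow edges of length zero
($\theta_e=\pi/2$), as in \cite{Kenyon}. Angles are then measured between the
directions $\omega_e$, and the angle sum of a simple cycle follows from that
of the faces by Euler's formula. Nothing else changes.}
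Thus no alternating cycle of $G_n$ is contractible, and each of them meets the
set $\Sigma$ of white ends of seam edges.

Next, $x\mapsto1/(u-x)$ maps $\partial\DD\setminus\{u\}$ homeomorphically onto
a line. So by (\ref{eq:arcs}) and (\ref{eq:mu}), at each vertex the
$\mu_u$-weight of the edge in $M_u$ is the sum of the $\mu_u$-weights of the
other edges. Consider the random walk on $G_n$ that leaves a white vertex by
an edge outside $M_u$, chosen with probability proportional to $\mu_u$, and
leaves a black vertex by its edge in $M_u$. For an alternating cycle $C$
through a white vertex $w$, the ratio
\[
q(C)=\prod_{e\in C\setminus M_u}\mu_u(e)\Big/\prod_{e\in C\cap M_u}\mu_u(e)
\]
is the probability that the walk started at $w$ follows $C$ until its first
return to $w$. Hence $\sum_{C\ni w}q(C)\leq1$.

Every matching of $G_n$ differs from $M_u$ by a family of disjoint alternating
cycles. Choosing a vertex of $\Sigma$ on each cycle, we get
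\[
1\leq\frac{Z(G_n,\nu_u)}{\nu_u(M_u)^{n^2}}
=\sum_{\text{families}}\ \prod_{C}q(C)
\leq\prod_{w\in\Sigma}\Big(1+\sum_{C\ni w}q(C)\Big)\leq2^{|\Sigma|}.
\]
Since $|\Sigma|=O(n)$, Lemma \ref{lem:limit} concludes the proof.
\end{proof}

\subsection{Proof}\label{sec:proof}

\noindent For $u\in\DD$, let $2\theta_e(u)$ be the length of the image of
$I_e$ under the M\"obius map $x\mapsto(x-u)/(1-\bar ux)$. In other words,
$\theta_e(u)/\pi$ is the harmonic measure of $I_e$ seen from $u$, and
$\theta_e(0)=\theta_e$. Computing the image arc and its chord, and using
(\ref{eq:arcs}), gives for every edge $e$ and vertex $v$,
\begin{equation}\label{eq:theta}
\theta_e(u)=\arg\frac{u-y_e}{u-x_e}-\theta_e,\qquad
2\sin\theta_e(u)=(1-|u|^2)\,\mu_u(e),\qquad
\sum_{e\ni v}\theta_e(u)=\pi,
\end{equation}
with a continuous choice of the argument. We prove that for every $u\in\DD$,
\begin{equation}\label{eq:goal}
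F(s(u),r(u))=S(u),\quad\text{where }\
S(u):=\frac1\pi\sum_e\Big(\theta_e(u)\log\nu_u(e)+L(\theta_e(u))\Big).
\end{equation}
By Lemma \ref{lem:limit}, Theorem \ref{thm:main} is the case $u=0$. The
function $\theta_e(u)$ extends continuously to $\partial\DD\setminus X$, with
value $\pi$ if $e\in M_u$, and $0$ otherwise. So Lemma \ref{lem:frozen} says
exactly that (\ref{eq:goal}) holds on $\partial\DD\setminus X$.

\medskip
\noindent{\bf Step 1: a path between two frozen points.} Both sides of
(\ref{eq:goal}) are continuous, and the rational function $z$ is an open map.
It is therefore enough to treat a point $u_0\in\DD$ such that the circle of
radius $|z(u_0)|$ about $0$ contains no critical value of $z$ and no point of
$z(X)$. There is then a smooth path $u(t)$, $t\in\RR$, in the Riemann sphere
minus $X$, such that
\[
u(0)=u_0,\qquad z(u(t))=z(u_0)e^{it}.
\]
Along it, $s=s(u_0)$ is constant. We write $r(t),\theta_e(t),S(t)$ for the
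values at $u(t)$, and use a dot for $d/dt$. As long as $u(t)$ stays in $\DD$,
(\ref{eq:z}) and (\ref{eq:theta}) give
\begin{equation}\label{eq:slope}
\sum_ek_e\dot\theta_e=1.
\end{equation}
Since the angles are bounded, the path leaves $\DD$ in both directions. Let
$t_-<0<t_+$ be the first exit times, and set $r_\pm=r(t_\pm)$ and
$M_-=M_{u(t_-)}$.

On $(t_-,t_+)$, the quantities $\log\nu_u(e)$, $\log\mu_u(e)$ and
$\log2\sin\theta_e(u)$ differ by terms of the form $g_t(w)+g_t(b)$, by
(\ref{eq:mu}) and (\ref{eq:theta}). The $\dot\theta_e$ add up to zero at each
vertex. Hence \emph{in a sum against $\dot\theta_e$, these three quantities
are interchangeable, and so are their derivatives}.

\medskip
\noindent{\bf Step 2: the field $r(t)$ increases.} Set $\xi(x)=\dot u/(u-x)$,
and note that $\dot u\neq0$. Since $\frac d{dt}\log\nu_u(e)=k_e\dot r$, Step 1
gives
\[
\dot r=\sum_e\dot\theta_e\,k_e\dot r
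=\sum_e\dot\theta_e\,\frac d{dt}\log\mu_u(e)
=-\sum_e\im\big(\xi(y_e)-\xi(x_e)\big)\,\re\big(\xi(y_e)+\xi(x_e)\big).
\]
In the last sum, the edges at a white vertex $w$ contribute twice the signed
area of the polygon with vertices $\xi(x_e)$, $e\ni w$. The M\"obius map $\xi$
has its pole in $\DD$, so this polygon is inscribed clockwise in a circle. Its
signed area is thus at most $0$. It is negative when $w$ belongs to a rhombus
that is not flat, for then at least three arcs at $w$ have positive length.
Hence $\dot r>0$.

\medskip
\noindent{\bf Step 3: the function $S$ along the path.} We have
$L'(\theta)=-\log2\sin\theta$, so by Step 1 the terms of $\dot S$ containing
$\dot\theta_e$ cancel. Integrating (\ref{eq:slope}) from $t_-$, we are left
with
\[
\dot S=\frac1\pi\sum_ek_e\theta_e(t)\,\dot r
=\Big(\sum_{e\in M_-}k_e+\frac{t-t_-}\pi\Big)\dot r.
\]
For $\rho\in[r_-,r_+]$, and with $a^+=\max(a,0)$, define
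\[
\ell(\rho)=\log\nu_{s,\rho}(M_-),\qquad
J(\rho)=\frac1\pi\int_{t_-}^{t_+}\big(\rho-r(t)\big)^+\,dt.
\]
The function $\ell$ is affine with slope $\sum_{e\in M_-}k_e$, and
$J'(r(t))=(t-t_-)/\pi$ by Step 2. Since $S(t_-)=\ell(r_-)$ and $J(r_-)=0$, it
follows that $S(t)=\ell(r(t))+J(r(t))$. It remains to show that
\[
D(\rho):=F(s,\rho)-\ell(\rho)-J(\rho)
\]
vanishes on $[r_-,r_+]$. By Lemma \ref{lem:frozen}, we know that
$D(r_-)=D(r_+)=0$.

\medskip
\noindent{\bf Step 4: $D$ is convex.} Fix $z_0$ of modulus $e^s$, excluding
the finitely many values for which $P(z_0,\cdot)\equiv0$ or
$z_0=c_1\bar z_0$. By Jensen's formula, the mean of $\log|P(z_0,\zeta)|$ over
$|\zeta|=e^\rho$ is an affine function of $\rho$, plus one convex term
$(\rho-\log|\zeta_0|)^+$ for each nonzero root $\zeta_0$ of $P(z_0,\cdot)$,
counted with multiplicity. By (\ref{eq:zeros}), these roots include, for
$t\in(t_-,t_+)$,
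\[
\zeta(u(t))\ \text{ whenever }z(u(t))=z_0,\qquad
c_2\overline{\zeta(u(t))}\ \text{ whenever }z(u(t))=c_1\bar z_0.
\]
The roots so listed are distinct: no $t$ occurs in both lists, and different
values of $t$ give different moduli $e^{r(t)}$. If we subtract their terms
$(\rho-r(t))^+$, what remains is therefore still convex in $\rho$. Now average
over $z_0$. Since $\arg z(u(t))$ moves at unit speed, each of the two lists
contributes $J(\rho)/2$. Hence $F(s,\rho)-J(\rho)$ is convex, and so is $D$.

\medskip
\noindent{\bf Conclusion.} As $D$ is convex and $D(r_-)=0$, the quotient
$D(\rho)/(\rho-r_-)$ is nondecreasing on $(r_-,r_+]$. It equals $0$ at $r_+$.
Its limit at $r_-$ is at least $0$, because $D\geq-J$ by Lemma
\ref{lem:limit}, and $J(r_-)=J'(r_-)=0$. So $D$ vanishes identically. Taking
$\rho=r(u_0)$ gives (\ref{eq:goal}) at $u_0$, and Theorem \ref{thm:main} is
proved. \hspace*{\fill}$\square$

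\end{document}
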